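\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\dd}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\cz}{Calder\'on-Zygmund\ }
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of commutator smoothing]
{An elementary proof of commutator smoothing for bilinear pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of B\'enyi and Oh that commuting a bilinear pseudodifferential operator of order one with a Lipschitz function produces a bilinear Calder\'on-Zygmund operator. The $T(1)$ theorem, the symbolic calculus and the boundedness of operators of order zero are replaced by the Leibniz rule for commutators and two energy estimates for the heat equation. The argument covers all the classes $BS^1_{1,\delta}$ with $0\le\delta<1$.
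\end{abstract}

\maketitle

\section{Motivation, preliminaries and statement of the main result}

By the product rule, the commutator of a partial derivative with a Lipschitz function $a$ is bounded on $L^2$. Calder\'on \cite{Cal} discovered that this gain of one derivative persists for nonlocal operators, such as the derivative of the Hilbert transform. With the notation $[T,a]f=T(af)-aTf$, the pseudodifferential form of his theorem, due to Coifman and Meyer, reads as follows; see \cite[Chapter 9]{MC}.

\begin{theorema*}
If $T$ is a linear pseudodifferential operator with symbol in $S^1_{1,0}$ and $a$ is Lipschitz, then $[T,a]$ is a \cz operator.
\end{theorema*}

This note concerns the bilinear counterpart of Theorem~A, which we will prove without using the linear result. We first recall the bilinear notions involved, starting on the kernel side.

Write $\jb{f,g}=\int fg$ and, for $x,y,z\in\R^n$, put $d=|x-y|+|x-z|+|y-z|$. A \emph{bilinear \cz kernel} is a locally Lipschitz function $K$ on $\{d>0\}$ such that, almost everywhere,
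\begin{equation}\label{CZ}
|K(x,y,z)|\le C_K\, d^{-2n},\qquad |\nabla K(x,y,z)|\le C_K\, d^{-2n-1}.
\end{equation}
A continuous bilinear map $S:\Sw\times\Sw\to\Sw'$ has kernel $K$ if
\[
\jb{S(f,g),h}=\iiint K(x,y,z)f(y)g(z)h(x)\,dx\,dy\,dz
\]
whenever the supports of $f,g,h\in C_c^\infty$ have no point common to all three. It is a \emph{bilinear \cz operator} if, in addition, it is bounded from $L^{p_0}\times L^{q_0}$ to $L^{r_0}$ for one triple with $1<p_0,q_0<\infty$ and $1/p_0+1/q_0=1/r_0\le1$. The transposes of $S$ are determined by
\[
\jb{S(f,g),h}=\jb{S^{*1}(h,g),f}=\jb{S^{*2}(f,h),g}.
\]
Their kernels are obtained by permuting $x,y,z$, so they also satisfy \eqref{CZ}. The choice of the triple is immaterial, by the basic theorem of Grafakos and Torres \cite[Theorem~3]{GT}.

\begin{theoremb*}
A bilinear \cz operator $S$ is bounded from $L^p\times L^q$ to $L^r$ whenever $1<p,q<\infty$ and $1/p+1/q=1/r$. Its norm is at most
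\[
C\big(C_K+\|S\|_{L^{p_0}\times L^{q_0}\to L^{r_0}}\big),
\]
where $C$ depends only on $n$ and the exponents.
\end{theoremb*}

On the frequency side, write $\zeta=(\xi,\eta)\in\R^{2n}$. The H\"ormander class $BS^m_{1,\delta}$ consists of the smooth symbols $\sigma$ for which
\begin{equation}\label{symbol}
|\dd_x^\alpha\dd_\zeta^\beta\sigma(x,\zeta)|\le C_{\alpha,\beta}(1+|\zeta|)^{m+\delta|\alpha|-|\beta|}
\end{equation}
for all multi-indices $\alpha,\beta$. With $\widehat f(\xi)=(2\pi)^{-n}\int f(x)e^{-ix\cdot\xi}dx$, the associated operator is
\[
T_\sigma(f,g)(x)=\iint\sigma(x,\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
A bilinear operator $T$ has two commutators with a function $a$, namely
\[
[T,a]_1(f,g)=T(af,g)-aT(f,g),\qquad [T,a]_2(f,g)=T(f,ag)-aT(f,g).
\]

For $\delta=0$, the following statement is the main theorem of B\'enyi and Oh \cite[Theorem~1]{BO}. We allow $\delta>0$ because our proof is the same in that case.

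\begin{theorem}\label{main}
Let $\sigma\in BS^1_{1,\delta}$ with $0\le\delta<1$, and let $a$ be a Lipschitz function on $\R^n$. Then $[T_\sigma,a]_1$ and $[T_\sigma,a]_2$ are bilinear \cz operators, and
\[
\big\|[T_\sigma,a]_i(f,g)\big\|_{L^r}\les\|\nabla a\|_{L^\infty}\|f\|_{L^p}\|g\|_{L^q},\qquad i=1,2,
\]
for all $1<p,q<\infty$ and $1/p+1/q=1/r$.
\end{theorem}

\noindent
The endpoint bounds and the compactness of iterated commutators in \cite{BO} are deduced there from this theorem and general properties of bilinear \cz operators \cite{GT,BT}. Those deductions are unchanged.

The proof in \cite{BO} rests on three substantial results besides Theorem~B. They are the bilinear $T(1)$ theorem \cite{GT}, the boundedness of operators with symbols in $BS^0_{1,0}$, and the symbolic calculus of \cite{BMNT}, which shows that $BS^1_{1,0}$ is stable under transposition. The same scheme is followed in the later work \cite{BOT} on compactness. It can be shortened by using the bump function form of the $T(1)$ theorem, as is done for linear operators in \cite[pp.~309--310]{S} and \cite{BO2}. This merges the $BMO$ conditions with the weak boundedness property, but all three results are still needed.

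The proof below needs none of them, and Theorem~B is the only result on singular integrals that it quotes. The idea is that each dyadic piece of $\jb{T_\sigma(f,g),h}$ carries a Littlewood-Paley operator $Q_k$ on two of the three functions. Commutation with $a$ at worst turns one $Q_k$ into $2^k[Q_k,a]$, and these operators satisfy the same $L^2$ square function estimate as the $Q_k$. The scales can then be summed by the Cauchy-Schwarz inequality.

The ingredients have the following sources. Smoothing the symbol in $x$ and locating two large frequencies are standard paraproduct devices of Coifman and Meyer \cite{CM} and Bony \cite{Bony}. Cao, Du and Yabuta \cite{CDY} recently used the same two steps to avoid the calculus of transposes in proving sparse bounds. The square function estimate, Lemma~\ref{square}, is not new as a statement: it follows from Theorem~A applied to $\sum\pm2^kQ_k$ with random signs. Since it carries the main difficulty, we prove it directly. For this we use the heat equation satisfied by the commutator of Constantin, E and Titi \cite{CET}, as in the work of Isett and S.-J.~Oh \cite{IO}. We also use a simple instance of the Bellman function method along the heat flow \cite{PV}, a method applied to paraproducts by Kova\v{c} and \v{S}kreb \cite{KS}; it takes the place of the usual Carleson measure argument. See Lenzmann and Schikorra \cite{LS} for a related approach to commutators by harmonic extension. What we add is the combination of these devices with the Leibniz rule \eqref{leibniz}.

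\section{Proof of Theorem 1}

Subsection~\ref{sub:1} contains the estimates at a single scale, and Subsection~\ref{sub:2} the square function estimate. We decompose the symbol in Subsection~\ref{sub:3} and sum the pieces in Subsection~\ref{sub:4}.

Exchanging $\xi$ and $\eta$ exchanges the two commutators, so we treat only the first. We normalize $\|\nabla a\|_{L^\infty}\le1$ and abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. Implicit constants never depend on $a$ or on the indices $k$ and $N$ below.

\subsection{Kernel estimates for dyadic blocks}\label{sub:1}

For $k\ge0$, call a symbol $\tau$ a \emph{$k$-block} if it vanishes for $|\zeta|\ge2^{k+1}$ and
\[
|\dd_x^\alpha\dd_\zeta^\beta\tau(x,\zeta)|\les2^{k(1+|\alpha|-|\beta|)},\qquad|\alpha|\le1,\quad|\beta|\le2n+3.
\]

\begin{lemma}\label{block}
For each $k\ge0$, let $T_k$ be an operator whose symbol is a $k$-block, and let $L_k$ be the kernel of $[T_k,a]_1$.
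\begin{itemize}
\item[\textup{(i)}] The series $\sum_kL_k$ and its partial sums are bilinear \cz kernels, with a common constant.
\item[\textup{(ii)}] If $1\le p_1,p_2,p_3\le\infty$ and $1/p_1+1/p_2+1/p_3=1$, then
\[
2^{-k}\big|\jb{T_k(f_1,f_2),f_3}\big|+\big|\jb{[T_k,a]_1(f_1,f_2),f_3}\big|\les\prod_{l=1}^3\|f_l\|_{p_l}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\tau_k$ is the symbol of $T_k$, its kernel is
\[
K_k(x,y,z)=(2\pi)^{-2n}\int\tau_k(x,\zeta)e^{i\zeta\cdot(x-y,\,x-z)}\,d\zeta .
\]
We estimate this integral directly when $2^kd\le1$, and integrate by parts $2n+3$ times otherwise. This gives $|K_k|+2^{-k}|\nabla K_k|\les2^{(2n+1)k}(1+2^kd)^{-2n-3}$. Since $L_k=(a(y)-a(x))K_k$ and $|a(y)-a(x)|\le d$, it follows that
\begin{equation}\label{kernel}
2^{-k}|K_k|+|L_k|+2^{-k}|\nabla L_k|\les2^{2nk}(1+2^kd)^{-2n-2}.
\end{equation}
Summing the geometric series over $2^kd\le1$ and over $2^kd>1$ gives (i). By \eqref{kernel} again, the left side in (ii) is at most a constant times
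\[
\iint\bigg(\int|f_1(x-2^{-k}y)f_2(x-2^{-k}z)f_3(x)|\,dx\bigg)\frac{dy\,dz}{(1+|y|+|z|)^{2n+2}},
\]
and H\"older's inequality in $x$ gives (ii).
\end{proof}

\subsection{A square function estimate via the heat equation}\label{sub:2}

Let $\psi\in C_c^\infty(\R^n\setminus\{0\})$, and let $Q_k$ be the Fourier multiplier with symbol $\psi(2^{-k}\xi)$.

\begin{lemma}\label{square}
For every $f\in\Sw$,
\[
\sum_k\Big(\|Q_kf\|_2+2^k\big\|[Q_k,a]f\big\|_2\Big)^2\les\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Plancherel's theorem handles the terms $Q_kf$. For the commutators, we may take $a$ and $f$ real. The mollifications of $a$ converge uniformly to $a$ and have gradient bounded by $1$. By Fatou's lemma, we may therefore assume that $a$ is smooth and that its derivatives of positive order are bounded. Put
\[
u=e^{t\Delta}f,\qquad A=e^{t\Delta}a,\qquad w=e^{t\Delta}(af)-Au .
\]
The functions $u$ and $w$ are Schwartz in $x$, locally uniformly in $t\ge0$, which justifies the integrations by parts below. Let $\|\cdot\|_*$ denote the norm of $L^2(\R^n\times(0,\infty),dx\,dt)$. The Lipschitz bound on $a$ and Plancherel's theorem give
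\begin{equation}\label{basic}
|\nabla A|\le1,\qquad|A-a|\les\sqrt t,\qquad\|\nabla u\|_*+\|\sqrt t\,\Delta u\|_*\les\|f\|_2 .
\end{equation}

With $H_t=\Delta e^{t\Delta}$, the product rule gives
\begin{equation}\label{four}
[H_t,a]f=\Delta w+u\,\Delta A+2\nabla A\cdot\nabla u+(A-a)\Delta u .
\end{equation}
We claim that each of the four terms has norm $\|\cdot\|_*\les\|f\|_2$. For the last two, this is immediate from \eqref{basic}.

For the first term, observe that $(\dd_t-\Delta)w=2\nabla A\cdot\nabla u$ and that $w=0$ at $t=0$. Multiply this equation by $-\Delta w$ and integrate over $\R^n\times(0,t_0)$. The time derivative contributes $\frac12\|\nabla w(\cdot,t_0)\|_2^2\ge0$. Applying the Cauchy-Schwarz inequality and letting $t_0\to\infty$, we get $\|\Delta w\|_*\le2\|\nabla u\|_*$.

For the second term, let $b$ be any component of $\nabla A$. Both $b$ and $u$ solve the heat equation, and $|b|\le1$. Hence
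\begin{align*}
(\Delta-\dd_t)(b^2u^2)&=2|u\nabla b|^2+8\,(u\nabla b)\cdot(b\nabla u)+2|b\nabla u|^2\\
&\ge|u\nabla b|^2-14|\nabla u|^2 .
\end{align*}
The integral of the left side over $\R^n\times(0,t_0)$ is at most $\int b(x,0)^2f(x)^2dx\le\|f\|_2^2$. Thus $\|u\nabla b\|_*^2\le\|f\|_2^2+14\|\nabla u\|_*^2$. This controls $u\,\Delta A$ and proves the claim.

It remains to pass from $H_t$ to $Q_k$. For $4^{-k}\le t\le4^{1-k}$ we have $Q_k=4^{-k}RH_t$, where $R$ is the multiplier with symbol $m(2^{-k}\xi)$ and
\[
m(\xi)=-\psi(\xi)|\xi|^{-2}e^{4^kt|\xi|^2}.
\]
These functions $m$ form a bounded subset of $\Sw$. Young's inequality and the bound $|a(y)-a(x)|\le|x-y|$ then show that $R$ and $2^k[R,a]$ are uniformly bounded on $L^2$. Since $[RH_t,a]=R[H_t,a]+[R,a]H_t$, we obtain
\[
4^k\big\|[Q_k,a]f\big\|_2^2\les4^{-k}\Big(\big\|[H_t,a]f\big\|_2^2+t\|H_tf\|_2^2\Big).
\]
Average over $4^{-k}\le t\le4^{1-k}$ and sum in $k$. The right side becomes a multiple of $\|[H_t,a]f\|_*^2+\|\sqrt t\,\Delta u\|_*^2$, which is $\les\|f\|_2^2$ by the claim and \eqref{basic}.
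\end{proof}

\subsection{A decomposition of the symbol}\label{sub:3}

Choose $\Phi\in C_c^\infty(\R^{2n})$ equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$, and let $\Psi(\zeta)=\Phi(\zeta)-\Phi(2\zeta)$. When $\zeta\ne0$, at most one of the three frequencies
\[
\xi_1=\xi,\qquad\xi_2=\eta,\qquad\xi_3=\xi+\eta
\]
vanishes. A smooth partition of unity therefore gives $\Psi=\Psi_1+\Psi_2+\Psi_3$, where $\supp\Psi_j\subset\supp\Psi$ and the two frequencies $\xi_l$ with $l\ne j$ do not vanish on $\supp\Psi_j$. By compactness, there are $\varepsilon>0$ and an even $\psi\in C_c^\infty(\R^n\setminus\{0\})$ such that
\begin{equation}\label{psi}
\psi(\xi_l+\theta)=1\qquad\text{whenever }\zeta\in\supp\Psi_j,\quad l\ne j,\quad|\theta|\le\varepsilon .
\end{equation}
From now on, $Q_k$ is defined with this $\psi$.

Take $\varphi\in\Sw(\R^n)$ with $\int\varphi=1$ and $\supp\widehat\varphi\subset\{|\theta|<\varepsilon\}$, and put $\varphi_k=2^{nk}\varphi(2^k\,\cdot)$. With $*$ denoting convolution in $x$, define for $k\ge1$
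\[
\tau_k^0=\Psi(2^{-k}\zeta)\,(\sigma-\varphi_k*\sigma),\qquad
\tau_k^j=\Psi_j(2^{-k}\zeta)\,(\varphi_k*\sigma),\quad j=1,2,3 .
\]
For $k=0$, set $\tau_0^0=\Phi\sigma$ and $\tau_0^1=\tau_0^2=\tau_0^3=0$. The sum telescopes:
\begin{equation}\label{telescope}
\sum_{j=0}^3\sum_{k=0}^N\tau_k^j=\Phi(2^{-N}\zeta)\,\sigma=:\sigma_N .
\end{equation}
Let $T_k^j$ be the operator with symbol $\tau_k^j$.

\begin{lemma}\label{decomp}
The symbols $2^{(1-\delta)k}\tau_k^0$, $\tau_k^1$, $\tau_k^2$ and $\tau_k^3$ are $k$-blocks. Moreover, fix $j\in\{1,2,3\}$, let $P_j$ be the identity, and let $P_l=Q_k$ for $l\ne j$. Then
\begin{equation}\label{insert}
T_k^j(f,g)=P_3T_k^j(P_1f,P_2g),\qquad f,g\in L^1 .
\end{equation}
\end{lemma}

\begin{proof}
The block estimates follow from \eqref{symbol}. For $\tau_k^0$ with $k\ge1$ and $\alpha=0$, we also use the mean value theorem in the form
\[
|\dd_\zeta^\beta(\sigma-\varphi_k*\sigma)|\les2^{-k}\sup_x|\nabla_x\dd_\zeta^\beta\sigma| .
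\]
By \eqref{psi}, inserting $P_1$ and $P_2$ does not change the symbol of $T_k^j$. Next, $T_k^j(f,g)$ is an absolutely convergent integral in $\zeta$ of multiples of the bounded functions $x\mapsto\tau_k^j(x,\zeta)e^{ix\cdot\xi_3}$. The Fourier transform of such a function is supported in the open ball of radius $\varepsilon2^k$ about $\xi_3$. If $j\ne3$, the function is therefore fixed by $Q_k$, again by \eqref{psi}.
\end{proof}

\subsection{Boundedness of the commutator}\label{sub:4}

Let $S_N^j=\sum_{k=0}^N[T_k^j,a]_1$.

\begin{lemma}\label{sum}
For $j=0,1,2,3$, the operators $S_N^j$ are bounded from $L^3\times L^3$ to $L^{3/2}$, uniformly in $N$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{block}(ii) and~\ref{decomp}, the norm of $[T_k^0,a]_1$ is $\les2^{-(1-\delta)k}$. This settles the case $j=0$.

Fix $j\in\{1,2,3\}$ and $f_1,f_2,f_3\in\Sw$, and write $T=T_k^j$. Since $\psi$ is even, $P_3$ is its own transpose, so \eqref{insert} gives
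\[
\jb{[T,a]_1(f_1,f_2),f_3}=\jb{T(P_1(af_1),P_2f_2),P_3f_3}-\jb{T(P_1f_1,P_2f_2),P_3(af_3)} .
\]
Substituting $P_l(af_l)=aP_lf_l+[P_l,a]f_l$, we arrive at the Leibniz rule
\begin{equation}\label{leibniz}
\begin{split}
\jb{[T,a]_1(f_1,f_2),f_3}={}&\jb{[T,a]_1(P_1f_1,P_2f_2),P_3f_3}\\
&+\jb{T([P_1,a]f_1,P_2f_2),P_3f_3}\\
&-\jb{T(P_1f_1,P_2f_2),[P_3,a]f_3}.
\end{split}
\end{equation}
Apply Lemma~\ref{block}(ii) to each term, with $p_j=\infty$ and $p_l=2$ for $l\ne j$. Since $[P_j,a]=0$, we get
\[
\big|\jb{[T_k^j,a]_1(f_1,f_2),f_3}\big|\les\|f_j\|_\infty\prod_{l\ne j}\Big(\|Q_kf_l\|_2+2^k\big\|[Q_k,a]f_l\big\|_2\Big).
\]
The Cauchy-Schwarz inequality in $k$ and Lemma~\ref{square} now yield
\[
\big|\jb{S_N^j(f_1,f_2),f_3}\big|\les\|f_j\|_\infty\prod_{l\ne j}\|f_l\|_2 .
\]
By \eqref{kernel}, the finite sums $S_N^j$ and their transposes map $\Sw\times\Sw$ into $L^1$. So the last estimate says that $(S_N^1)^{*1}$, $(S_N^2)^{*2}$ and $S_N^3$ are bounded from $L^2\times L^2$ to $L^1$, uniformly in $N$. By Lemma~\ref{block}(i) and Theorem~B, they are uniformly bounded from $L^3\times L^3$ to $L^{3/2}$. This is a bound for a trilinear form on $L^3\times L^3\times L^3$, so it is unaffected by transposition.
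\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the limit $N\to\infty$ remains. Let $f,g,h\in\Sw$. Since $af$ need not be smooth, $T_\sigma(af,g)$ is understood as the distribution
\[
\jb{T_\sigma(af,g),h}=\iint\widehat{af}(\xi)\,\widehat g(\eta)\bigg(\int\sigma(x,\xi,\eta)h(x)e^{ix\cdot(\xi+\eta)}dx\bigg)d\xi\,d\eta .
\]
Here $\widehat{af}$ is bounded. Integrating by parts $M$ times in $x$ shows that the inner integral is $\les_M(1+|\eta|)^{1+\delta M}(1+|\xi+\eta|)^{1-(1-\delta)M}$, so the outer integral converges absolutely. By \eqref{telescope} and dominated convergence,
\[
\sum_{j=0}^3\jb{S_N^j(f,g),h}=\jb{[T_{\sigma_N},a]_1(f,g),h}\longrightarrow\jb{[T_\sigma,a]_1(f,g),h}.
\]
Lemma~\ref{sum} then shows that $[T_\sigma,a]_1$ is bounded from $L^3\times L^3$ to $L^{3/2}$. By \eqref{kernel}, the kernels of the $S_N^j$ converge locally uniformly on $\{d>0\}$, and by Lemma~\ref{block}(i) their limits satisfy \eqref{CZ}. Hence $[T_\sigma,a]_1$ is a bilinear \cz operator, and Theorem~B gives the remaining exponents.
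\end{proof}

\noindent{\bf Remark.}
The bounds in Theorem~\ref{main} depend on $\sigma$ only through the constants $C_{\alpha,\beta}$ in \eqref{symbol} with $|\alpha|\le1$ and $|\beta|\le2n+3$. Higher derivatives in $x$ were used only to define $T_\sigma(af,g)$ and to pass to the limit.

\end{document}
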